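\documentclass[11pt]{amsart}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{problem}{Open Problem}

\begin{document}

\title[Covers and triangulations of combinatorial cubes]
{A Superexponential Gap between Simplicial Covers and Triangulations
of Combinatorial Cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bliss and Su showed that a polytope cannot be triangulated with fewer
simplices than it takes to cover it by simplices spanned by its vertices.
We show that covering can be superexponentially cheaper. There is a lattice
polytope, combinatorially equivalent to the $d$-cube, that is covered by at
most $4^d$ such simplices, while each of its triangulations, with or without
extra vertices, has at least $\sqrt{d!}$ simplices. Covers of exponential
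size already exist for the cubes $0\le x_j\le 1+\eta(x_1+\dots+x_{j-1})$
with any fixed $\eta>0$, although they do not exist for $\eta=0$.
Consequently the largest ratio between the sizes of a minimal triangulation
and a minimal cover in dimension $d$ is $d^{\Theta(d)}$.
\end{abstract}

\maketitle

A {\em cover} of a convex $d$-polytope $P$ is a family of $d$-simplices,
each spanned by vertices of $P$, whose union is $P$. The simplices are
allowed to overlap. The {\em covering number} $C(P)$ is the least size of a
cover. We write $T(P)$ for the least number of $d$-simplices in a
face-to-face triangulation of $P$, where any points of $P$ may serve as
vertices.

Bliss and Su \cite{bliss-su} proved that $C(P)\le T(P)$, and used this to
bound triangulations of the unit cube $I^d=[0,1]^d$. They suggested that
overlapping might save simplices in high dimensions, and asked for a cube in
which it does. This raises a general question about their inequality: how
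much can be saved by overlapping?

We show that the saving can be superexponential in $d$, even for a
{\em combinatorial cube}, that is, a polytope with the face lattice of $I^d$.
For $L>1$ let
$$
P_d(L)=\{\,s\in\mathbb{R}^d:\ s_{j-1}\le s_j\le Ls_{j-1}
\mbox{ for } j=1,\dots,d\,\}, \qquad s_0=1.
$$
This is a combinatorial cube, and for integer $L$ it is a lattice polytope.
Corollary \ref{cube-lower} gives
$$
T(P_d(L))\ \ge\ \sqrt{d!}
$$
for every $L$. Our main results, Theorems \ref{four} and \ref{fixed}, give
\begin{align*}
C(P_d(L))&\le 4^d &&\mbox{if $L$ is large enough in terms of $d$,}\\
C(P_d(L))&\le c(L)^d &&\mbox{for every $L>1$ and every $d$.}
\end{align*}
No combinatorial cube has a cover with fewer than $2^d-d$ simplices
\cite{dps}, so only the base of the exponential can be improved. In Theorem
\ref{gap} we conclude that the largest value of $T(P)/C(P)$ in dimension $d$
is $d^{\Theta(d)}$. We know of no earlier superexponential separation of
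these two quantities. Our results answer the question of Bliss and Su for
combinatorial cubes. They do not address it for the unit cube itself, which
is the case those authors had in mind.

Section 1 compares covers and triangulations of general polytopes, and
Section 2 reviews the situation for cubes. The polytopes $P_d(L)$ are
described in Section 3. In Section 4 we turn the search for a simplex
containing a given point into a process of splitting a unit mass. Section 5
carries out this process for large $L$, and Sections 6 and 7 do so for
arbitrary $L$. We close with consequences and open problems.

\section{Covers of one realization bound triangulations of another}

We use the notation of \cite{bliss-su}. A {\em dissection} of $P$ is a
decomposition into $d$-simplices with disjoint interiors, not necessarily
face-to-face. The least size of a dissection is $D(P)$. The numbers $D^v(P)$
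and $T^v(P)$ are the least sizes of a dissection and of a triangulation that
use only vertices of $P$. One has
$$
C(P),\,D(P)\ \le\ T(P),\,D^v(P)\ \le\ T^v(P).
$$
Below, Brehm, De Loera and Richter-Gebert \cite{below} constructed
$3$-polytopes that separate several of these numbers. In that dimension,
however, $T^v(P)<2C(P)$: a $3$-polytope with $n$ vertices has $C(P)\ge n-3$
by \cite{dps}, and coning from a vertex gives $T^v(P)\le 2n-7$.

We shall often use the following remark. If finitely many polytopes inside
$P$ cover the interior of $P$, then the $d$-dimensional ones among them cover
$P$, because their union is closed and dense.

Our lower bound is the Sperner labelling argument of \cite{dps,bliss-su},
with the labels read in a second polytope.

\begin{thm}
\label{transfer}
If $P$ and $Q$ are combinatorially equivalent $d$-polytopes, then
$$
C(Q)\le T(P).
$$
\end{thm}

\begin{proof}
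Let $F\mapsto F'$ be an isomorphism from the face lattice of $P$ to that of
$Q$, and fix a triangulation of $P$. For each of its vertices $u$, let $f(u)$
be a vertex of $F'$, where $F$ is the smallest face of $P$ containing $u$.
Extend $f$ affinely over the simplices to a continuous map $P\to Q$. Each
face $F$ is a union of faces of the triangulation, so $f(F)\subseteq F'$.

Matching the barycentric subdivisions gives a homeomorphism $\phi:Q\to P$
with $\phi(F')=F$. Then $f\circ\phi$ maps every face of $Q$ into itself. Its
straight-line homotopy to the identity preserves $\partial Q$, so it has
degree $1$ and is onto. Hence the images under $f$ of the $d$-simplices of
the triangulation cover $Q$. The $d$-dimensional images are simplices spanned
by vertices of $Q$.
\end{proof}

The possible gap is limited by a count of {\em flags}, which are chains
$F_0\subset\dots\subset F_d=P$ of faces with $\dim F_i=i$. The argument uses
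the chains of exterior facets from \cite{bliss-su}.

\begin{prop}
\label{flags}
Every $d$-polytope satisfies $T^v(P)\le (d+1)!\,\min\{C(P),D(P)\}$.
\end{prop}

\begin{proof}
Suppose that $P$ is a union of $N$ simplices, and fix a flag of $P$. Each
simplex meets $F_{d-1}$ in one of its own faces, and the $(d-1)$-dimensional
intersections cover $F_{d-1}$. Continuing down the flag, we find a simplex
$\sigma$ with $\dim(\sigma\cap F_i)=i$ for all $i$. The sets $\sigma\cap F_i$
form a flag of $\sigma$, and their affine hulls determine the flag of $P$.
Thus $P$ has at most $(d+1)!\,N$ flags.

A pulling triangulation \cite{drs} of $P$ is the cone from one vertex over
pulling triangulations of the facets that miss it. By induction, its size is
at most the number of flags of $P$.
\end{proof}

\section{Covers and triangulations of cubes}

Small triangulations of the unit cube have been sought for their use in
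fixed-point algorithms. Hughes and Anderson \cite{hughes-anderson} determined
$T^v(I^d)$ through dimension $7$. Bliss and Su \cite{bliss-su} proved
$C(I^4)=T(I^4)=16$ and gave lower bounds for $C(I^d)$ through dimension $12$,
and Seacrest and Su \cite{seacrest-su} extended their method to products of
simplices. In the other direction, Haiman \cite{haiman} improved the standard
triangulation of size $d!$ by an exponential factor, and Orden and Santos
\cite{orden-santos} obtained $O(0.816^d\,d!)$ simplices.

The asymptotic lower bounds come from volume. Let $V(d)/d!$ be the largest
volume of a simplex spanned by vertices of $I^d$. Hadamard's inequality gives
\begin{equation}
\label{hadamard}
V(d)\ \le\ \frac{(d+1)^{(d+1)/2}}{2^d}\ \le\ \sqrt{d!}\,.
\end{equation}
The second inequality follows by induction from
$(1+\frac1{d+1})^{d+2}\le4$. Hence $C(I^d)\ge d!/V(d)\ge\sqrt{d!}$. Using
hyperbolic volume, Smith \cite{smith} obtained the stronger bound
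\begin{equation}
\label{smith}
C(I^d)\ \ge\ \frac{6^{d/2}\,d!}{2(d+1)^{(d+1)/2}};
\end{equation}
see \cite{bliss-su} for its validity for covers. Glazyrin \cite{glazyrin}
proved $D^v(I^d)\ge(d+1)^{(d-1)/2}$. From Theorem \ref{transfer} we obtain:

\begin{cor}
\label{cube-lower}
Every combinatorial $d$-cube $P$ satisfies $T(P)\ge C(I^d)\ge\sqrt{d!}$.
\end{cor}

De Loera, Santos and Takeuchi \cite{dst} showed that deforming a cube can
increase the size of its {\em largest} triangulation by an exponential
factor. Corollary \ref{cube-lower} says that no deformation brings the size
of the smallest triangulation below $\sqrt{d!}$. Covers behave quite
differently, as Table \ref{table-bounds} shows.

\begin{table}[ht]
\caption{Bounds for combinatorial $d$-cubes. The upper bounds in the last two
rows are Theorems \ref{fixed} and \ref{four}.}
\label{table-bounds}
{\small
\begin{tabular}{|l|ccc|}
\hline
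Polytope & $C$ at least & $C$ at most & $T$ at least\\
\hline
$I^d$ & $\sqrt{d!}$ & $O(0.816^d\,d!)$ \cite{orden-santos} & $\sqrt{d!}$\\
any combinatorial cube & $2^d-d$ \cite{dps} & $d!$ & $\sqrt{d!}$\\
$P_d(L)$, $L>1$ fixed & $2^d-d$ & $c(L)^d$ & $\sqrt{d!}$\\
$P_d(L)$, $L$ large & $2^d-d$ & $4^d$ & $\sqrt{d!}$\\
\hline
\end{tabular}}
\end{table}

\section{A family of deformed cubes}

From now on $L>1$ and $\eta=L-1$. The formula
\begin{equation}
\label{param}
s_j=(1+\eta p_1)(1+\eta p_2)\cdots(1+\eta p_j)
\end{equation}
defines a homeomorphism $p\mapsto s$ from $I^d$ onto $P_d(L)$. The inequality
$s_{j-1}\le s_j$ is tight exactly when $p_j=0$, and $s_j\le Ls_{j-1}$ is
tight exactly when $p_j=1$. So this map matches the faces of the two
polytopes, and $P_d(L)$ is a combinatorial cube. Its vertices are the points
$$
v(a)=\bigl(L^{a_1},\,L^{a_1+a_2},\,\dots,\,L^{a_1+\dots+a_d}\bigr),
\qquad a\in\{0,1\}^d.
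$$
It is an iterated deformed product in the sense of Amenta and Ziegler
\cite{amenta-ziegler}, and a relative of the Cayley polytope
$1\le s_j\le Ls_{j-1}$ studied by Konvalinka and Pak \cite{konvalinka-pak}.

In the affine coordinates $x_j=(s_j-s_{j-1})/\eta$, the polytope is given by
\begin{equation}
\label{x-coords}
0\le x_j\le 1+\eta(x_1+\dots+x_{j-1}),\qquad j=1,\dots,d.
\end{equation}
These inequalities define $I^d$ when $\eta=0$. This lets us extend the lower
bound to vertex dissections, to which Theorem \ref{transfer} does not apply.

\begin{prop}
\label{dissections}
For each $d$, all but finitely many $L>1$ satisfy
$D^v(P_d(L))\ge\sqrt{d!}$.
\end{prop}

\begin{proof}
We use the coordinates (\ref{x-coords}), in which $x_j=p_js_{j-1}$. The
volume of the polytope is
$W(\eta)=\int_{I^d}s_0s_1\cdots s_{d-1}\,dp$, a polynomial in $\eta$ with
$W(0)=1$. The vertex $v(a)$ has coordinates
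$a_j(1+\eta)^{a_1+\dots+a_{j-1}}$. So the signed volume of a simplex spanned
by vertices is $\Delta(\eta)/d!$, where $\Delta$ is a polynomial with
$|\Delta(0)|\le V(d)$.

A vertex dissection with $N$ simplices yields an equation
$$
\pm\Delta_1(\eta)\pm\dots\pm\Delta_N(\eta)=d!\,W(\eta).
$$
For given $d$ there are finitely many possible equations of this kind. Apart
from finitely many values of $\eta$, such an equation holds only if it is an
identity of polynomials. Setting $\eta=0$ then gives $NV(d)\ge d!$, and
(\ref{hadamard}) completes the proof.
\end{proof}

\section{Splitting a unit mass}

Fix an interior point $s$ of $P_d(L)$, and let $p\in(0,1)^d$ correspond to it
under (\ref{param}). We write $s$ as a convex combination of vertices by
treating one coordinate at a time, as in the path decomposition of a flow
with gains. The {\em share} of a set under a measure is its mass divided by
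the total mass.

\begin{defn}
A {\em schedule} for $p$ starts with Lebesgue measure $\mu_0$ on $[0,1]$. At
step $j$ it selects a finite union of intervals $A_j$ whose share under
$\mu_{j-1}$ is $p_j$, and it obtains $\mu_j$ by multiplying the density on
$A_j$ by $L$. We say that the points of $A_j$ {\em go up} and that the other
points {\em stay}. The {\em history} of $t\in[0,1]$ is the word
$a(t)\in\{0,1\}^d$ with $a_j(t)=1$ exactly when $t\in A_j$.
\end{defn}

\begin{lemma}
\label{schedule}
For every schedule, $s=\int_0^1v(a(t))\,dt$. In particular, $s$ lies in the
convex hull of the vertices $v(a)$ whose histories $a$ occur on sets of
positive length.
\end{lemma}

\begin{proof}
The density of $\mu_j$ at $t$ is the $j$-th coordinate of $v(a(t))$. Step $j$
multiplies the total mass by $1+\eta p_j$, so the total mass of $\mu_j$ is
$s_j$.
\end{proof}

For example, let $d=2$, $L=3$ and $s=(2,3)$, so that $p=(\frac12,\frac14)$.
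Take $A_1=[\frac12,1]$. The total mass is then $2$, and a set of mass
$\frac12$ must go up next. The choice $A_2=[\frac56,1]$ produces the
histories $00$, $10$, $11$ and the decomposition
$$
(2,3)=\tfrac12(1,1)+\tfrac13(3,3)+\tfrac16(3,9).
$$

To build a small cover, we shall choose a schedule for each $p$ in such a way
that its histories can be recovered from a short {\em record}. If each step
cuts one interval in two, we end with $d+1$ histories. But there are $j$
intervals that step $j$ might cut, and naming them freely allows $d!$
records. This is where $L>1$ helps. The mass can be made to concentrate on a
few intervals, and then the others seldom need to be cut.

\section{A cover with $4^d$ simplices}

When $L$ is very large, the intervals that still matter can be kept on a
stack. Define $K_0=2$ and $K_{i+1}=(2K_i)^{d+2}$.

\begin{thm}
\label{four}
If $L\ge K_{d+1}^2$, then $C(P_d(L))\le4^d$.
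\end{thm}

\begin{proof}
Fix $p\in(0,1)^d$. One of the $d+1$ open intervals $(K_i,K_{i+1})$,
$0\le i\le d$, contains none of the $d$ numbers $\min\{Lp_j,1/p_j\}$. Call
this interval $(K,K')$, so that $K'=(2K)^{d+2}$ and $L\ge KK'$. Each step $j$
is then of exactly one of three types:
\begin{itemize}
\item {\em low}, if $Lp_j\le K$;
\item {\em middle}, if $Lp_j\ge K'$ and $p_j\le 1/K'$;
\item {\em high}, if $p_j\ge1/K$.
\end{itemize}
Note that a low step also has $p_j\le K/L\le1/K'$.

We maintain a partition of $[0,1]$ into intervals called {\em pieces}, on
each of which the history so far is constant. Each piece is {\em live} or
{\em dead}. The live pieces form a stack, whose bottom element is the
{\em root}. Initially the only piece is the root $[0,1]$. The steps are
performed as follows.

\smallskip
{\em Low step.} Cut a piece of share $p_j$ from the root and put it on top of
the stack. This piece goes up, and everything else stays.

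{\em Middle step.} Cut a piece of share $p_j$ from the root. This piece goes
up and becomes the new root. Everything else stays and is dead from now on.

{\em High step.} Remove share $1-p_j$ from the top of the stack, by taking
some whole pieces and then a proper (possibly empty) part of the next piece.
What was removed stays and becomes dead. Everything else, including the
pieces that were already dead, goes up.
\smallskip

Let $x$ be the share of the root and $y$ the total share of the dead pieces.
We claim that every step can be performed, and that after $j$ steps
\begin{equation}
\label{invariant}
x\ge\tfrac12(2K)^{-j},\qquad y\le(2K)^j/K'.
\end{equation}
For $j\le d$ these inequalities imply $x\ge4/K'$ and $y\le(2K)^{-2}$. They
hold for $j=0$. Assume them after $j-1$ steps, write $x',y'$ for the shares
after step $j$, and let $g=Lp_j+1-p_j$ be the factor by which that step
multiplies the total mass. Thus $1\le g\le L$.

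In a low or middle step we have $p_j\le1/K'\le x/4$, so the cut can be made.
If the step is low, then $g\le K+1\le\frac32K$, and hence
$$
x'=\frac{x-p_j}{g}\ge\frac{x}{2K},\qquad y'=\frac yg\le y.
$$
If the step is middle, then
$$
y'=\frac{1-p_j}{g}\le\frac1{Lp_j}\le\frac1{K'},\qquad x'=1-y'\ge\frac12.
$$
In a high step we have $y<1/K\le p_j$. So the stack has share greater than
$1-p_j$, and the removal is possible and does not exhaust the root. Since
$g\ge L/K$ and $L\ge K'$,
$$
y'=\frac{Ly+1-p_j}{g}\le K\Bigl(y+\frac1{K'}\Bigr)\le\frac{(2K)^j}{K'}.
$$
If the piece that is cut is not the root, then the whole root goes up and
$x'=Lx/g\ge x$. Otherwise what remains of the root is the only live piece,
and $x'=1-y'\ge\frac12$. This proves the claim.

The record of $p$ lists the type of each step and the number of whole pieces
removed at each high step. Each step creates one new piece, if we count empty
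ones, and the record determines the histories of all $d+1$ final pieces. By
Lemma \ref{schedule}, $s$ lies in the convex hull of $d+1$ vertices that
depend only on the record. So $C(P_d(L))$ is at most the number of records.

We count records by following the height of the stack, as one does for
{\L}ukasiewicz paths. Give a partial record the weight $2^h$, where $h$ is the
number of pieces above the root. A low step changes $h$ to $h+1$, a middle
step changes it to $0$, and a high step changes it to one of $0,1,\dots,h$.
The one-step extensions of a partial record therefore have total weight at
most
$$
2^{h+1}+1+(1+2+\dots+2^h)=4\cdot2^h.
$$
The empty record has weight $1$, and every record has weight at least $1$.
Hence there are at most $4^d$ records.
\end{proof}

\section{Rounds and cuts}

If $L$ is fixed while $d$ grows, a single step cannot make a piece
negligible. Instead we group the steps into rounds, each of which moves the
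mass to the right by a definite amount. Set
$$
\tau=\frac1{6L},\qquad\kappa=\frac1{18L^2},\qquad\gamma=\frac{\eta}{48L^3}.
$$
Fix $p\in(0,1)^d$. It is convenient to append one more step, so we put
$n=d+1$ and $p_n=\frac12$. The first $d$ steps of the schedule below form a
schedule for the original $p$.

Call step $j$ {\em raising} if $p_j\le\frac12$ and {\em lowering} otherwise,
and let $\delta_j=\min\{p_j,1-p_j\}$. We shall choose an interval $E_j$ of
share $\delta_j$ under $\mu_{j-1}$. The set $A_j$ is $E_j$ in a raising step,
and the complement of $E_j$ in a lowering step. Up to an overall constant,
which does not affect shares, the step multiplies the density on $E_j$ by $L$
or by $1/L$, respectively.

A {\em round} is a run of consecutive steps, formed as follows. Start with
$Z=1$. For each step $j$ in turn, define its {\em length}
$\ell_j=\delta_jZ$. Then replace $Z$ by $Z+\eta\ell_j$ if the step is
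raising, and by $Z-\eta\ell_j/L$ if it is lowering. Close the round as soon
as its lengths add up to at least $\tau$, and begin the next one.

Before each step of a round we have $1-\tau\le Z\le1+\eta\tau$. So the total
length of a round is at most $\tau+\frac12(1+\eta\tau)\le\frac23$. Also
$\ell_n\ge\frac12(1-\tau)>\tau$, so step $n$ closes the last round.

Let $\nu_i$ be the measure at the start of round $i$, normalized to have
total mass $1$. During this round we describe $t\in[0,1]$ by the coordinate
$u=\nu_i([0,t])$, and we choose the $E_j$ to be non-overlapping intervals of
$u$-length $\ell_j$. Any such choice gives the required shares. Indeed, after
the earlier intervals of the round have been multiplied by $L$ or $1/L$, the
total mass is the current value of $Z$, and $E_j$ still has mass
$\ell_j=\delta_jZ$.

It remains to place the intervals. The lowering intervals will form one
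{\em block}, of length $\alpha$, and the raising intervals another, of length
$\beta$. One of these two blocks may be empty. The rest of $[0,1]$ is a
single {\em idle} interval, of length at least $\frac13$. Let
$\alpha^*=\eta\alpha/L$ and $\beta^*=\eta\beta$ be the mass lost and the mass
gained in the round. From left to right, the {\em layout} is
\begin{enumerate}
\item[(i)] lowering, raising, idle, \ if $\beta^*\le\alpha^*/2$;
\item[(ii)] idle, lowering, raising, \ if $\alpha^*\le\beta^*/2$;
\item[(iii)] lowering, idle, raising, \ otherwise.
\end{enumerate}
Within a block we use the cycle lemma of Dvoretzky and Motzkin
\cite{dvoretzky-motzkin}, in the following form. A list of $q$ numbers with
sum $S$ has a cyclic shift whose first $r$ terms add up to at least $rS/q$,
for every $r$. (Subtract $S/q$ from each term, and start just after a
smallest partial sum.) We list the lowering steps in increasing order, apply
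such a shift to their lengths, and place their intervals from left to right.
We do the same with the raising steps, placing their intervals from right to
left. This completes the schedule.

\begin{defn}
A round with $m$ steps divides $[0,1]$ into $m+1$ intervals of positive
length. The $m$ division points are the {\em cuts} of the round. For
$0<t<1$, the {\em level} of $t$ in round $i$ is
$$
\lambda_i(t)=\log\frac{u}{1-u},\qquad\mbox{where } u=\nu_i([0,t]).
$$
\end{defn}

The layouts are designed for the next two lemmas. The first says that cuts
are made near level $0$ on average, and the second that all levels fall at a
steady rate.

\begin{lemma}
\label{central}
If round $i$ has $m$ steps, then the sum of $|\lambda_i(t)|$ over its cuts
$t$ is at most $2m\log(e/\kappa)$.
\end{lemma}

\begin{proof}
Recall that $\alpha+\beta\ge\tau$. In layouts (i) and (iii) we have
$\alpha^*\ge\beta^*/2$, so $\beta\le2\alpha$ and $\alpha\ge\tau/3\ge\kappa$.
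In layouts (ii) and (iii) we have $\beta^*\ge\alpha^*/2$, so
$\alpha\le2L\beta$ and $\beta\ge\tau/(3L)=\kappa$. Thus the first and last
blocks of each layout have length at least $\kappa$.

Let $u_1<\dots<u_m$ be the coordinates of the cuts. The first block is either
the idle interval or is ordered by the cycle lemma, and in both cases
$u_r\ge\kappa r/m$ for all $r$. In the same way, the last block gives
$1-u_r\ge\kappa(m+1-r)/m$. The sum in question is therefore at most
$$
\sum_{r=1}^m\Bigl(\log\frac1{u_r}+\log\frac1{1-u_r}\Bigr)
\ \le\ 2\log\frac{m^m}{\kappa^m\,m!}\ \le\ 2m\log\frac e\kappa,
$$
where the last step uses $m!\ge(m/e)^m$.
\end{proof}

\begin{lemma}
\label{drift}
For consecutive rounds and every $t\in(0,1)$, we have
$\lambda_{i+1}(t)\le\lambda_i(t)-\gamma$.
\end{lemma}

\begin{proof}
Let $u$ and $u'$ be the coordinates of $t$ in rounds $i$ and $i+1$. Let
$\phi_-$ and $\phi_+$ be the fractions of the lowering block and of the
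raising block that lie to the left of $u$. Terms belonging to an empty block
are omitted in what follows. At the end of round $i$, the mass to the left of
$t$ is $u-\alpha^*\phi_-+\beta^*\phi_+$, and the total mass is
$Z=1-\alpha^*+\beta^*$. Hence
$$
G:=Z(u-u')=\alpha^*(\phi_--u)+\beta^*(u-\phi_+).
$$
In layouts (i) and (iii) we have $\phi_-=\min\{u/\alpha,1\}$. Since
$\alpha\le\frac23$,
$$
\phi_--u\ \ge\ \min\{u/2,\,1-u\}\ \ge\ \tfrac12u(1-u).
$$
Likewise $u-\phi_+\ge\frac12u(1-u)$ in layouts (ii) and (iii). The lowering
block always lies to the left of the raising block, so $\phi_+\le\phi_-$.
This gives $G\ge(\alpha^*-\beta^*)(\phi_--u)$ in layout (i), and
$G\ge(\beta^*-\alpha^*)(u-\phi_+)$ in layout (ii). In all three layouts,
then,
$$
G\ \ge\ \tfrac14\max\{\alpha^*,\beta^*\}\,u(1-u)\ \ge\ L\gamma\,u(1-u),
$$
because $\max\{\alpha^*,\beta^*\}\ge\eta\tau/(2L)=4L\gamma$.

The round multiplies the density by at most $L$ at each point, so
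$Z(1-u')\le L(1-u)$. Therefore
$$
\frac{u'(1-u)}{u(1-u')}=1-\frac{G}{uZ(1-u')}\le1-\gamma,
$$
and the lemma follows by taking logarithms.
\end{proof}

\section{Exponential covers for every $L>1$}

The histories depend on the left-to-right order of all $n$ cuts. We now show
that this order is close to the order in which the cuts were made. List the
cuts as $t_1\le\dots\le t_n$, breaking ties arbitrarily. Let $i_r$ be the
round to which $t_r$ belongs, and put $i_0=0$. Set
$$
M=\bigl\lceil\,3+4\gamma^{-1}\log(e/\kappa)\,\bigr\rceil,
$$
a number that depends only on $L$.

\begin{prop}
\label{variation}
We have $\sum_{r=1}^n|i_r-i_{r-1}|\le Mn$.
\end{prop}

\begin{proof}
Let $k(t)$ be the number of rounds in which $t$ has positive level. By Lemma
\ref{drift}, these are the rounds $1,\dots,k(t)$. Each $\lambda_i$ is
increasing in $t$, so $k(t)$ is nondecreasing. Also $0\le k(t)\le n$.

Let $t$ be a cut of round $i$, and write $k=k(t)$. If $k\ge i$, then Lemma
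\ref{drift} gives
$$
0<\lambda_k(t)\le\lambda_i(t)-(k-i)\gamma.
$$
If $k<i$, it gives
$$
0\ge\lambda_{k+1}(t)\ge\lambda_i(t)+(i-k-1)\gamma.
$$
In both cases $|k-i|\le1+|\lambda_i(t)|/\gamma$. Put $k_r=k(t_r)$ and
$k_0=0$. Summing over all cuts and using Lemma \ref{central}, we get
$$
\sum_{r=1}^n|k_r-i_r|\le n+2n\gamma^{-1}\log(e/\kappa).
$$
Since the $k_r$ are nondecreasing and $k_n\le n$,
$$
\sum_{r=1}^n|i_r-i_{r-1}|\ \le\ \sum_{r=1}^n(k_r-k_{r-1})
+2\sum_{r=1}^n|k_r-i_r|\ \le\ Mn,
$$
which is the stated bound.
\end{proof}

\begin{thm}
\label{fixed}
For every $L>1$ and every $d\ge1$,
$$
C(P_d(L))\ \le\ (d+2)\bigl(48e(M+1)\bigr)^{d+1}.
$$
In particular $C(P_d(L))\le c(L)^d$, where $c(L)$ depends only on $L$.
\end{thm}

\begin{proof}
For $p\in(0,1)^d$, use the schedule of Section 6. Its record consists of
\begin{enumerate}
\item[(a)] the set of raising steps;
\item[(b)] the set of steps that close a round;
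\item[(c)] the set of steps at which the cyclic shifts begin;
\item[(d)] the layout of each round;
\item[(e)] the sequence $i_1,\dots,i_n$.
\end{enumerate}
Each of (a), (b), (c) has at most $2^n$ possible values, and given (b) there
are at most $3^n$ for (d). The sequence (e) is determined by the signs and
absolute values of its $n$ differences. By Proposition \ref{variation}, it
has at most
$$
2^n\binom{(M+1)n}{n}\le\bigl(2e(M+1)\bigr)^n
$$
possible values. So there are at most $(48e(M+1))^n$ records.

Items (a) through (d) determine the left-to-right order of the intervals in
each round. Put $t_0=0$ and $t_{n+1}=1$, and suppose that $t_r<t<t_{r+1}$.
The number of cuts of round $i$ to the left of $t$ is the number of times $i$
occurs among $i_1,\dots,i_r$. This tells us which interval of round $i$
contains $t$. Hence the record and the index $r$ determine the history of
$t$.

By Lemma \ref{schedule}, $s$ lies in the convex hull of at most $n+1=d+2$
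vertices that depend only on the record. By Carath\'eodory's theorem, it lies
in the convex hull of at most $d+1$ of them. Taking at most $d+2$ simplices
for each record therefore gives a cover.
\end{proof}

\section{Conclusion}

Combining the upper and lower bounds, we obtain the separation announced at
the beginning.

\begin{thm}
\label{gap}
For every $d$ there is a lattice polytope $P$, combinatorially equivalent to
the $d$-cube, such that
$$
C(P)\le4^d\qquad\mbox{and}\qquad T(P),\ D^v(P),\ T^v(P)\ \ge\ \sqrt{d!}\,.
$$
It satisfies $C(P)<T(P)$ if $d\ge21$. Moreover, as $Q$ ranges over all
$d$-polytopes,
$$
\frac{\sqrt{d!}}{4^d}\ \le\ \sup_Q\frac{T(Q)}{C(Q)}\ \le\ (d+1)!\,.
$$
\end{thm}

\begin{proof}
Take $P=P_d(L)$ for a sufficiently large integer $L$, and apply Theorem
\ref{four}, Corollary \ref{cube-lower} and Proposition \ref{dissections}. The
upper bound on the ratio is Proposition \ref{flags}.

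By Corollary \ref{cube-lower}, $T(P)$ is at least the right side of
(\ref{smith}). For $d=21$ this exceeds $6\times10^{12}$, while
$4^{21}<5\times10^{12}$. Passing from $d$ to $d+1$ multiplies it by
$$
\sqrt{6(d+1)}\,\Bigl(1+\frac1{d+1}\Bigr)^{-(d+2)/2}
\ \ge\ \tfrac12\sqrt{6(d+1)},
$$
which exceeds $4$ when $d\ge21$.
\end{proof}

By Theorem \ref{fixed}, a gap of $d^{d/2}e^{-O(d)}$ or more is present for
every fixed $L$, for instance for the lattice cube
$s_{j-1}\le s_j\le2s_{j-1}$. The same gap separates $C(P_d(L))$ from
$C(I^d)$, although these two polytopes have the same face lattice.

These results show a limit of the usual methods for bounding triangulations.
Suppose one assigns a measure to $P$ and divides its total mass by the
largest mass of a simplex spanned by vertices. Euclidean volume, hyperbolic
volume and the pebble sets of \cite{dps} are all used in this way. The
quotient is a lower bound for $C(P)$, so for the polytope of Theorem
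\ref{gap} it never exceeds $4^d$. The bound $\sqrt{d!}$ appears only when the
volume is measured in a different realization.

We have determined the largest ratio only up to the constant in the exponent.

\begin{problem}
Is the largest value of $T(P)/C(P)$ in dimension $d$ equal to
$d^{d/2+o(d)}$, to $d^{d+o(d)}$, or to something in between?
\end{problem}

The least covering number of a combinatorial $d$-cube lies between $2^d-d$
and $4^d$. In dimension $4$, Theorem \ref{transfer} and the value
$C(I^4)=16$ from \cite{bliss-su} show that every triangulation of a
combinatorial cube has at least $16$ simplices.

\begin{problem}
Determine the exponential growth rate of the least covering number of a
combinatorial $d$-cube. Can some combinatorial $4$-cube be covered by fewer
than $16$ simplices?
\end{problem}

Neither of our lower bounds applies to dissections with extra vertices.

\begin{problem}
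For fixed $L>1$, does $D(P_d(L))$ grow superexponentially?
\end{problem}

Either answer would give a superexponential separation, between $C$ and $D$
in one case and between $D$ and $T$ in the other.

\end{document}
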